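# Low-lying gravitational modes of the Kerr-AdS₄ black hole at arbitrary rotation

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the low-lying gravitational quasinormal frequencies of large Kerr-AdS₄ black holes for every allowed rotation, keeping the boundary metric fixed. Each pair $(l,m)$ carries two sound modes and one Rossby mode. We prove that their frequencies are convergent series in the inverse horizon radius, and that their limits solve one explicit equation involving the angular Teukolsky eigenvalue. At fixed $m$, no other frequency stays bounded as the black hole grows. An explicit differential map turns angular Teukolsky functions into normal modes of the rotating conformal fluid. It shows that the limiting frequencies and the leading damping rates are those of linearized hydrodynamics with $\eta/s=1/4\pi$, without any expansion in the rotation.

## 1 Introduction

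The long-lived perturbations of a large black hole in global anti-de Sitter space are expected to be the hydrodynamic modes of the boundary plasma. This was tested for $AdS_5$-Schwarzschild in [1]. In four dimensions, Michalogiorgakis and Pufu [2] showed that a fixed boundary metric requires a Robin condition on the scalar master field. With it they found numerically a family of low-lying quasinormal modes (QNMs), and matched them to the hydrodynamic formula

$$\omega=\pm\frac{k_S}{\sqrt2}-i\,\frac{k_S^2-2}{6r_+}+O(r_+^{-2}),\qquad k_S^2=l(l+1).\tag{1.1}$$

Here $r_+$ is the horizon radius, and the AdS radius is 1. Analytic treatments followed [3, 4], and the expansion has been carried to order $r_+^{-6}$ in [5]. These results concern non-rotating black holes.

For rotating black holes one uses the Teukolsky equations, separated in [6]. Their boundary conditions were found by Dias and Santos [7], and were written as a coupling of the spin $\pm2$ fields by Graf and Holzegel [8]. The work closest to ours is that of Cardoso, Dias, Hartnett, Lehner and Santos [9]. They computed the modes of the rotating boundary fluid perturbatively and numerically, and found agreement with numerical Kerr-AdS frequencies. Five-dimensional black holes with equal spins were studied in [9, 10]. The fluid/gravity expansion [11, 12] explains such agreement formally, but it does not establish convergence or exclude further slow modes. We know of no analytic determination of the low-lying Kerr-AdS₄ spectrum at finite rotation.

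Our purpose is to give one, with proofs, for every rotation parameter $|a|<1$. Let $\sigma=\omega-am$ be the frequency in the frame of the fluid, and let $\lambda_l(\sigma)$ be the angular Teukolsky eigenvalue. We show that

$$\boxed{\;\sigma\big[\lambda_l(\sigma)+2-2\sigma^2\big]+2am(1-a^2)=0\;}\tag{1.2}$$

has exactly three real roots for each $l\ge\max(2,|m|)$. Each root is the first term of a convergent series in $1/r_+$ for a quasinormal frequency, and we give the next two terms. At fixed $m$, these series account for all quasinormal frequencies that stay bounded as $r_+\to\infty$. At $a=0$ this proves (1.1).

The comparison with hydrodynamics is exact in $a$. The linearized Euler equations on the rotating sphere are solved by derivatives of the angular Teukolsky function, and their dispersion relation is (1.2). The fluid also enters the gravitational proof: positivity of its energy makes the roots real and simple and the modes damped.

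Section 2 fixes notation and section 3 treats the boundary conditions. Section 4 states and proves the results on QNMs, using one proposition about the angular equation. That proposition is proved independently in section 5, together with the hydrodynamic results. The Appendix contains the algebra behind section 5.

## 2 Setup of the calculation

The Kerr-AdS₄ metric is

$$ds^2=-\frac{\Delta}{\rho^2}\Big(dt-\frac{a(1-x^2)}{\Xi}d\phi\Big)^2+\rho^2\Big(\frac{dr^2}{\Delta}+\frac{dx^2}{D}\Big)+\frac{D}{\rho^2}\Big(a\,dt-\frac{r^2+a^2}{\Xi}d\phi\Big)^2,$$

where $x\in[-1,1]$, $\rho^2=r^2+a^2x^2$ and

$$\Delta=(r^2+a^2)(r^2+1)-2Mr,\qquad D=(1-x^2)(1-a^2x^2),\qquad \Xi=1-a^2,\qquad b=1+a^2 .$$

The horizon radius $r_+$ is the largest root of $\Delta$. The temperature is $T=3r_+/4\pi+O(1/r_+)$.

Perturbations are proportional to $e^{-i\sigma t+im\phi}$. The angle that does not rotate at infinity is $\Phi=\phi+at$, so the frequency on the static boundary is $\omega=\sigma+am$. We fix $|a|<1$ and $m\in\mathbb Z$ throughout, and constants may depend on both. Define

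$$\kappa=a\Xi m-a^2\sigma,\qquad N=\Xi m-a\sigma(1-x^2),\qquad \Omega=2ax,\qquad w=2a\sqrt D .$$

On a function $f(x)$ of spin weight $n$, the raising and lowering operators are

$$\eth f=\sqrt D\Big(f'-\frac{N+nD'/2}{D}f\Big),\qquad \bar\eth f=\sqrt D\Big(f'+\frac{N+nD'/2}{D}f\Big).$$

We call $f$ *regular* if it is $(1-x)^{|m-n|/2}(1+x)^{|m+n|/2}$ times a smooth function on $[-1,1]$. Both operators preserve regularity, as does multiplication by $w$ with a change of weight by $\pm1$. For regular functions of weights $n$ and $n+1$,

$$\int g\,\eth f=-\int f\,\bar\eth g ,\tag{2.1}$$

where $\int$ stands for $\int_{-1}^1dx$.

The separated Teukolsky equations [6, 7] are

$$\eth\bar\eth S+US=0,\qquad U=\lambda+3\sigma\Omega+\tfrac32\Omega^2,\tag{2.2}$$

for a regular function $S$ of weight 2, and

$$(\Delta R_\pm')'+\Big[\frac{(K_r\pm i\Delta')^2}{\Delta}\mp4iK_r'+\Delta''+6r^2-\lambda\Big]R_\pm=0,\qquad K_r=\kappa-\sigma r^2,\tag{2.3}$$

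for the radial functions of spin $\pm2$. The other angular equation is (2.2) with $x\to-x$.

Equation (2.2) reads $\mathcal L(\sigma)S=\lambda S$, where

$$\mathcal L(\sigma)=-\partial_xD\partial_x+\frac{(N+D')^2}{D}-4N'-\tfrac32D''-b=\mathcal L(0)-\frac{2a\Xi(m+2x)}{1-a^2x^2}\,\sigma+h^2\sigma^2 .$$

Here $h=a(1-x^2)/\sqrt D$ satisfies $h^2\le a^2$. We need two consequences of Sturm–Liouville theory and analytic perturbation theory [13].

**(A1)** For real $\sigma$ the eigenvalues are real and simple. We list them in increasing order as $\lambda_l(\sigma)$, with $l\ge\max(2,|m|)$. The real eigenfunctions $S_l$ are complete in $L^2$. The eigenvalues are zeros of a Wronskian of Frobenius solutions that is analytic in $(\sigma,\lambda,a)$. Hence $\lambda_l$ and $S_l$ are analytic in $(\sigma,a)$ and extend to complex $\sigma$ near the real axis. At $a=0$ we have $\lambda_l=k_S^2-2$. The min-max principle gives, locally uniformly in $a$,

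$$\lambda_l(\sigma)\le\lambda_l(0)+C|\sigma|+a^2\sigma^2 .\tag{2.4}$$

**(A2)** Put $\vartheta=\int_x^1dx/\sqrt D\in[0,\vartheta_0]$. Acting on $D^{1/4}S$, the operator $\mathcal L$ becomes

$$-\partial_\vartheta^2+\frac{(m-2)^2-\frac14}{\vartheta^2}+\frac{(m+2)^2-\frac14}{(\vartheta_0-\vartheta)^2}+\text{bounded}.$$

So for complex $\sigma$ in a fixed disc, $\mathcal L(\sigma)$ is a uniformly bounded perturbation of a self-adjoint Jacobi operator with simple eigenvalues

$$\mu_l=(\pi/\vartheta_0)^2\big(l+\tfrac12\big)^2 .$$

Every eigenvalue of $\mathcal L(\sigma)$ therefore lies within a bounded distance of some $\mu_l$. Since the gaps grow, for large $l$ exactly one eigenvalue lies near $\mu_l$. It is $\lambda_l(\sigma)=\mu_l+O(1)$, and it is analytic in the whole disc.

## 3 Boundary conditions

### 3.1 Boundary conditions at $r=\infty$

Let $\zeta=1/r$ and

$$P=\zeta^4\Delta=1+b\zeta^2-2M\zeta^3+a^2\zeta^4,\qquad K=\sigma-\kappa\zeta^2 .$$

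With primes denoting $\zeta$-derivatives, $Y_\pm=rR_\pm$ satisfies

$$(PY_\pm')'+\Big[\frac{(K\pm iP')^2}{P}\mp4iK'+\tfrac32P''-\lambda-b\Big]Y_\pm=0 .$$

Writing $Y_\pm=P^{\mp1}\exp\big(i\int_0^\zeta K/P\big)\,y_\pm$ gives

$$Py_+''+(2iK-P')y_+'+\big(\tfrac12P''-3iK'-\lambda-b\big)y_+=0,\tag{3.1}$$

$$Py_-''+(2iK+3P')y_-'+\big(\tfrac52P''+5iK'-\lambda-b\big)y_-=0 .\tag{3.2}$$

The boundary values of $Y_\pm$ and $Y_\pm'$ are

$$q_\pm=y_\pm(0),\qquad p_\pm=y_\pm'(0)+i\sigma y_\pm(0).$$

For separated modes, the conditions of [8] that fix the conformal boundary metric are

$$q_+=q_-,\qquad p_+=-p_- .\tag{3.3}$$

Differentiating (3.1) four times shows that $y_+''''$ solves (3.2). This is the Teukolsky–Starobinsky identity. To find the boundary data of $y_+''''$, put $y_n=y_+^{(n)}(0)$ and $\nu=\lambda+2b$. Equation (3.1) gives

$$\begin{aligned}
y_2&=-2i\sigma y_1+\lambda y_0,\\
y_3&=-2i\sigma y_2+\nu y_1+6(M-i\kappa)y_0,\\
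y_4&=-2i\sigma y_3+\nu y_2-8i\kappa y_1-12a^2y_0,\\
y_5&=-2i\sigma y_4+\lambda y_3-6(M+i\kappa)y_2-12a^2y_1 .
\end{aligned}$$

Substituting $y_0=q_+$ and $y_1=p_+-i\sigma q_+$, we obtain

$$y_4=(A-12iM\sigma)q_+-4iBp_+,\qquad y_5+i\sigma y_4=-iGq_++(A+12iM\sigma)p_+,\tag{3.4}$$

where

$$\begin{aligned}
A&=8\sigma^4-4\sigma^2(\lambda+\nu)+\lambda\nu-20\sigma\kappa-12a^2,\\
B&=\sigma\nu-2\sigma^3+2\kappa=\sigma(\lambda+2-2\sigma^2)+2a\Xi m,\\
G&=8\sigma^5-4\sigma^3(2\lambda+\nu)+2\sigma\lambda(\lambda+\nu)-32\kappa\sigma^2-24a^2\sigma+12\kappa\lambda .
\end{aligned}\tag{3.5}$$

Given (3.3), the pair (3.4) is a multiple of $(q_-,p_-)$ exactly when

$$4Bp_-^2-2iAp_-q_-+Gq_-^2=0 .\tag{3.6}$$

With $p_-=i\beta q_-$, the solutions are $\beta=\big(A\pm\sqrt{A^2+4BG}\big)/4B$. These are the two Robin conditions of [7], in the form given in (2.20)–(2.22) of [9]. The lower sign defines the scalar sector, and at $a=0$ it is equivalent to the condition of [2], as shown in [7]. The upper sign defines the vector sector.

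### 3.2 Boundary conditions at the horizon

A mode is ingoing when $y_\pm$ are smooth at $\zeta=1/r_+$. A *quasinormal mode* is a pair $(\sigma,\lambda)$ for which (2.2) has a nonzero regular solution and (3.1)–(3.3) have a nonzero ingoing solution.

The horizon exponents of (3.2) are $0$ and $-2-2iK/P'$. For bounded $\sigma$ and large $r_+$ the second is close to $-2$, so the smooth solution $y_-$ is unique up to scale.

In this regime the radial problem is solvable if and only if this $y_-$ obeys (3.6). Given an ingoing solution of (3.1)–(3.3), the function $y_+''''$ is smooth and hence a multiple of $y_-$. This gives (3.6). Conversely, if (3.6) holds, define $y_+$ by the data (3.3). Then $y_+''''$ is a multiple of $y_-$, so it is smooth at the horizon, and therefore so is $y_+$.

## 4 Analytic solutions

### 4.1 Change of variables

Put $\epsilon=1/r_+$, $z=r_+\zeta\in[0,1]$ and $y=y_-$. In this section, primes on $y$, $P$ and $\hat K$ denote $z$-derivatives. Equation (3.2) becomes

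$$(P^3y')'+2i\hat KP^2y'=P^2Wy,\tag{4.1}$$

where

$$P=(1-z)\big[1+z+(1+b\epsilon^2)z^2-a^2\epsilon^4z^3\big],\qquad \hat K=\epsilon\sigma-\epsilon^3\kappa z^2,$$

$$W=\epsilon^2(\lambda+b)-\tfrac52P''-5i\hat K' .$$

For the smooth solution define

$$\xi=-\epsilon\,\frac{p_-}{q_-}=-\frac{y'(0)}{y(0)}-i\epsilon\sigma .$$

When $y(0)\ne0$, condition (3.6) becomes

$$F\equiv4B\xi^2+2i\epsilon A\xi+\epsilon^2G=0 .\tag{4.2}$$

The coefficients of (4.1) are real polynomials in $z$ and the four parameters $\epsilon^2$, $i\epsilon\sigma$, $i\epsilon^3\kappa$, $\epsilon^2\lambda$. When these parameters vanish, $P=1-z^3$, $W=15z$, and the smooth solution is

$$y_{(0)}=\frac{2+z}{(1+z+z^2)^2}.$$

The second horizon exponent is then $-2$, so the Frobenius recursion at $z=1$ has no vanishing denominators. There is no other singular point on $[0,1]$, and $y_{(0)}(0)\neq0$. Hence $\xi$ is analytic in the four parameters near the origin, where it equals $3/2$.

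To find the term linear in $i\epsilon\sigma$, multiply the first-order equation by $y_{(0)}$ and integrate over $[0,1]$. The change in $y'(0)/y(0)$ is

$$\frac{i\epsilon\sigma}{4}\int_0^1P^2\big(y_{(0)}^2\big)'dz=i\epsilon\sigma\big(\tfrac32J-1\big),$$

where

$$J=\int_0^1z^2(1-z^3)\,y_{(0)}^2\,dz=\frac13+\frac{\pi}{6\sqrt3}-\frac{\ln3}{2}.$$

For bounded $\sigma$ and $\lambda$ we therefore have

$$\xi=\tfrac32(1-iJ\epsilon\sigma)+O(\epsilon^2).\tag{4.3}$$

### 4.2 Method and results

At $\epsilon=0$ we have $F=9B$. Let $A_l(\sigma)$, $B_l(\sigma)$ and $G_l(\sigma)$ denote (3.5) evaluated at $\lambda=\lambda_l(\sigma)$. Primes on them denote total $\sigma$-derivatives. The equation $B_l=0$ is (1.2).

The following statement is proved in section 5.2.

**Proposition.** *Suppose $(\sigma,\lambda)\in\mathbb C^2$ satisfies $B=0$ and (2.2) has a nonzero regular solution. Then $\sigma$ is real. At every real zero of $B_l$ one has $A_lB_l'>0$.*

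It leads to our main result.

**Theorem 1.** *Fix $|a|<1$ and $m\in\mathbb Z$.*

1. *For each $l\ge\max(2,|m|)$, equation (1.2) has exactly three real roots $\sigma_l^-<\sigma_l^0<\sigma_l^+$. They are simple and analytic in $a$.*

2. *For each such root $\sigma_*$ and all sufficiently large $r_+$, there is a quasinormal frequency given by a convergent series*

$$\omega=am+\sigma_*-\frac{i\Gamma}{r_+}+\frac{\sigma_2}{r_+^2}+\cdots .\tag{4.4}$$

   *The even coefficients are real and the odd ones are imaginary. With all functions evaluated at $\sigma_*$,*

$$\Gamma=\frac{A_l}{3B_l'}>0,\qquad \sigma_2=J\sigma_*\Gamma+\frac{1}{B_l'}\Big(\frac{B_l''\Gamma^2}{2}-\frac{A_l'\Gamma}{3}-\frac{G_l}{9}\Big).\tag{4.5}$$

3. *For every $R>0$ there is an $r_0$ such that, for $r_+>r_0$, every quasinormal frequency with $|\sigma|\le R$ is the sum of one of these series.*

*Proof of 1.* By (2.4), $B_l\to\mp\infty$ as $\sigma\to\pm\infty$, locally uniformly in $a$. By the Proposition, all real zeros are simple. Their number is therefore independent of $a$, and they depend analytically on $a$. At $a=0$ we have $B_l=\sigma(k_S^2-2\sigma^2)$, which has three zeros. The slopes $B_l'$ at the three zeros have signs $-,+,-$. ∎

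*Proof of 2.* With $\lambda=\lambda_l(\sigma)$, the function $F$ is analytic near $(\sigma,\epsilon)=(\sigma_*,0)$. It satisfies $F(\sigma,0)=9B_l(\sigma)$, which has a simple zero at $\sigma_*$. The analytic implicit function theorem gives a locally unique analytic root $\sigma(\epsilon)$. (This route to convergence was used for black branes in [14].)

The symmetry $\overline{F(\bar\sigma,-\bar\epsilon)}=F(\sigma,\epsilon)$ gives the reality properties of the coefficients. Dividing (4.2) by $4\xi^2$ and using (4.3), we find

$$B_l+\frac{i\epsilon}{3}A_l+\epsilon^2\Big(\frac{G_l}{9}-\frac{J\sigma A_l}{3}\Big)=O(\epsilon^3).$$

This yields (4.5). The Proposition gives $\Gamma>0$. ∎

Part 3 is proved in section 4.3. We first record some features of these modes.

- **Sectors.** On each branch (4.2) gives $4B\beta-A=A_l(\sigma_*)+O(\epsilon)$. Since $A_l$ has the sign of $B_l'$, the *sound modes* $\sigma_l^\pm$ lie in the scalar sector for every $a$. The *Rossby mode* $\sigma_l^0$ lies in the vector sector.

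- **No rotation.** At $a=0$ the roots $\pm k_S/\sqrt2$ have $\Gamma=(k_S^2-2)/6$, which is (1.1). The next term is

$$\operatorname{Re}\omega=\pm\frac{k_S}{\sqrt2}\Big[1+\frac{k_S^2-2}{r_+^2}\Big(\frac J6+\frac{3k_S^2+2}{36k_S^2}\Big)+O(r_+^{-4})\Big].$$

  For $(l,r_+)=(2,10)$, $(3,20)$ and $(6,20)$ this formula gives $1.739$, $2.456$ and $4.628$, the values in Table 3 of [2].

- **Slow rotation.** First-order perturbation theory gives $\lambda_l=k_S^2-2-2am\sigma(1+4/k_S^2)+O(a^2)$. Up to $O(a^2)$, the limiting frequencies and damping coefficients are

$$\omega^\pm=\pm\frac{k_S}{\sqrt2}+am\,\frac{k_S^2-2}{2k_S^2},\qquad \Gamma^\pm=\frac{k_S^2-2}{6}\Big[1\mp am\,\frac{3k_S^2+2}{\sqrt2\,k_S^3}\Big],$$

$$\omega^0=am\,\frac{k_S^2-2}{k_S^2},\qquad \Gamma^0=\frac{k_S^2-2}{3}.$$

- **Axisymmetric modes.** For $m=0$ and any $a$ we have $\sigma_l^0=0$. With $\lambda=\lambda_l(0)$,

$$\Gamma^0=\frac{\lambda}{3}+\frac{2a^2(\lambda-6)}{3(\lambda+2)} .$$

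### 4.3 Absence of other low-lying modes

Suppose part 3 fails. Then there is a sequence of QNMs $(\sigma,\lambda)$ with $\epsilon\to0^+$ and $|\sigma|\le R$, none of which is given by a series (4.4). After passing to a subsequence, one of three cases holds.

**Case 1: $\lambda$ is bounded.** We may assume that $(\sigma,\lambda)\to(\sigma_*,\lambda_*)$. The angular Wronskian vanishes at the limit. Equations (4.2) and (4.3) give $B=0$ there. By the Proposition $\sigma_*$ is real, so $\lambda_*=\lambda_l(\sigma_*)$ is a simple eigenvalue and $\sigma_*$ solves (1.2).

Eventually, then, $\lambda=\lambda_l(\sigma)$. Local uniqueness in the proof of part 2 puts $\sigma$ on the series (4.4), a contradiction.

**Case 2: $|\lambda|\to\infty$ with $\epsilon|\lambda|$ bounded.** By (A2), $\lambda=\lambda_l(\sigma)$ with $l\to\infty$, and $\epsilon\mu_l<Q$ for some constant $Q$.

Consider all complex $\epsilon$ and $\sigma$ with $|\epsilon|\le Q/\mu_l$ and $|\sigma|\le R+Q$. The four parameters of section 4.1 are then $O(1/\mu_l)$, so $\xi=\frac32+O(1/\mu_l)$. Also

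$$B_l=\sigma\mu_l+O(1),\qquad A_l=\mu_l^2+O(\mu_l),\qquad G_l=O(\mu_l^2).$$

It follows that, uniformly,

$$\frac{F}{9\mu_l}=\sigma+\frac{i\epsilon\mu_l}{3}+O(1/\mu_l).$$

For large $l$, Rouché's theorem gives exactly one zero in $|\sigma|<R+Q$. It is simple, hence analytic for $|\epsilon|<Q/\mu_l$.

At $\epsilon=0$ this zero is real, by the Proposition, and has $B_l'=\mu_l+O(1)>0$. It is therefore $\sigma_l^0$. So the Rossby series converges for $|\epsilon|<Q/\mu_l$ and its sum is our QNM, again a contradiction.

This argument also shows that the Rossby modes in this range satisfy

$$\sigma=-\frac{i\mu_l}{3r_+}+O(l^{-2}).$$

**Case 3: $\epsilon|\lambda|\to\infty$.** By (A2), $\operatorname{Im}\lambda$ is bounded and $\gamma=\epsilon^2\operatorname{Re}\lambda$ is eventually positive. On $[0,1]$ we have, uniformly,

$$W=\gamma+15z+O(\epsilon^2),\qquad \hat K=O(\epsilon),$$

and $P$ is comparable to $1-z$. Define

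$$\mathcal N^2=\int_0^1\big[P^3|y'|^2+P^2(\gamma+z)|y|^2\big]dz>0 .$$

Comparing $y(0)$ with the values of $y$ on $[\frac14,\frac12]$ gives $|y(0)|\le C\mathcal N$. Next,

$$\int_0^1(1-z)|y|^2dz=\tfrac12|y(0)|^2+\int_0^1(1-z)^2\operatorname{Re}(\bar yy')\,dz ,$$

and the Cauchy–Schwarz inequality gives $\int_0^1P|y|^2dz\le C\mathcal N^2$.

Multiply (4.1) by $\bar y$ and integrate. The term containing $\hat K$ and the error in $W$ contribute $O(\epsilon)\mathcal N^2$. For small $\epsilon$, therefore,

$$-\operatorname{Re}\big(y'(0)\bar y(0)\big)\ge\tfrac12\mathcal N^2 .$$

In particular $y(0)\neq0$, and $|y'(0)/y(0)|$ is bounded below.

Integrating (4.1) itself gives $|y'(0)|\le C\sqrt{1+\gamma}\,\mathcal N$. Combined with the previous inequality, this yields $|y'(0)|\le C(1+\gamma)|y(0)|$. Thus, for some $c>0$,

$$c\le|\xi|\le C(1+\epsilon^2|\lambda|).$$

For bounded $\sigma$ we have $A/\lambda^2\to1$, $B=O(|\lambda|)$ and $G=O(|\lambda|^2)$. Hence

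$$\frac{F}{\epsilon\xi\lambda^2}=\frac{4B\xi}{\epsilon\lambda^2}+\frac{2iA}{\lambda^2}+\frac{\epsilon G}{\xi\lambda^2}\longrightarrow2i .$$

This contradicts $F=0$ and completes the proof of Theorem 1. ∎

## 5 Linearized hydrodynamics

### 5.1 The rotating fluid

The boundary metric can be taken to be $-(\theta^0)^2+(\theta^1)^2+(\theta^2)^2$, with

$$\theta^0=dt-\frac{a(1-x^2)}{\Xi}d\phi,\qquad\theta^1=\frac{dx}{\sqrt D},\qquad\theta^2=\frac{\sqrt D}{\Xi}d\phi .$$

Setting $\cos\Theta=x\sqrt{\Xi/(1-a^2x^2)}$ shows that this metric equals

$$\frac{1-a^2x^2}{\Xi}\big(-dt^2+d\Theta^2+\sin^2\Theta\,d\Phi^2\big).$$

The dual state is the rigidly rotating conformal fluid [15]. Its equations are Weyl covariant, so we may work in the frame $\theta^a$. There the velocity $u=\partial_t$ is a unit Killing vector and the temperature $T$ is constant. Since $d\theta^0=\Omega\,\theta^1\wedge\theta^2$, the function $\Omega$ is the Coriolis parameter.

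Let $\tau=\delta T/T$ and $\delta u=v_1e_1+v_2e_2$, where the dual frame vectors act on modes as $e_1=\sqrt D\,\partial_x$ and $e_2=iN/\sqrt D$. The ideal equations are $\nabla\cdot(T^2u)=0$ and $\iota_ud(Tu^\flat)=0$. Linearizing them and adding the viscous stress $-2\eta\Sigma_{ij}$ gives

$$2\partial_t\tau+\nabla\cdot v=0,\qquad \partial_tv_i+e_i\tau+\Omega\,\varepsilon_{ij}v_j=\frac{2\eta}{sT}\nabla^j\Sigma_{ij}.$$

Here $\varepsilon_{12}=1$, $s$ is the entropy density, and $\Sigma_{ij}$ is the shear of $v$. The background has no shear.

Write $v_1\pm iv_2=-iV_\pm$, and give $\Psi=(V_+,V_-,\tau)$ the spin weights $(1,-1,0)$. The two components of the shear are proportional to $\eth V_+$ and $\bar\eth V_-$. The equations become

$$\mathcal E(\sigma)\Psi=\frac{i\eta}{sT}\big(\bar\eth\eth V_+,\ \eth\bar\eth V_-,\ 0\big),\tag{5.1}$$

where

$$\mathcal E(\sigma)\Psi=\big((\sigma+\Omega)V_+-\eth\tau,\ \ (\sigma-\Omega)V_--\bar\eth\tau,\ \ 4\sigma\tau+\bar\eth V_++\eth V_-\big).$$

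An *ideal mode* is a regular solution of $\mathcal E(\sigma)\Psi=0$. By (2.1), $\mathcal E(\sigma)$ is symmetric for the bilinear pairing

$$(\tilde\Psi,\Psi)=\int\big(\tilde V_+V_++\tilde V_-V_-+\tilde\tau\tau\big).$$

Moreover $\mathcal E(\sigma)=\mathcal E(0)+\sigma\mathcal M$, where both operators are real. The energy

$$E[\Psi]=(\bar\Psi,\mathcal M\Psi)=\int\big[|V_+-h\tau|^2+|V_-+h\tau|^2+(4-2h^2)|\tau|^2\big]$$

is positive for $\Psi\ne0$. Since $(\bar\Psi,\mathcal E(0)\Psi)$ is real, every nonzero ideal mode has real $\sigma$.

### 5.2 Fluid modes from Teukolsky functions

We use $S$ as a Hertz potential for the fluid, in analogy with metric reconstruction in the bulk [16]. Let $S$ be any local solution of (2.2), and put

$$S_j=\bar\eth^{\,j}S,\qquad Z=4\sigma^2-\nu-3\sigma\Omega+\tfrac32\Omega^2 .$$

Define $\Psi[S]$ by

$$V_+=-ZS_1-3(\sigma-\Omega)wS,\qquad V_-=S_3,\qquad \tau=(\sigma-\Omega)S_2+wS_1 .\tag{5.2}$$

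The Appendix shows that, for all complex $\sigma$ and $\lambda$,

$$\mathcal E(\sigma)\Psi[S]=(2BS_1,\,0,\,0),\tag{5.3}$$

$$\eth V_+=-\big[A+(4\sigma+6\Omega)B\big]S .\tag{5.4}$$

The polynomials $A$ and $B$ are the same ones that appear in the gravitational boundary condition (3.6).

*Proof of the Proposition.* If $S$ is regular, so is $\Psi[S]$. We first show that $\Psi[S]\ne0$ for regular $S\neq0$. With $I'=N/D$,

$$\bar\eth V_-=\bar\eth^{\,4}S=De^{-I}\partial_x^4\big(De^IS\big).$$

If this vanishes, then $De^IS$ is a polynomial of degree at most three. But $e^I$ behaves as $(1-x)^{-m/2}(1+x)^{m/2}$ at the poles. So $De^IS$ vanishes to order at least $\max(2-m,0)$ at $x=1$, and at least $\max(2+m,0)$ at $x=-1$. These orders add up to at least four, which forces $S=0$.

If $B=0$, then (5.3) makes $\Psi[S]$ a nonzero ideal mode. Hence $\sigma$ is real.

Now let $\sigma_*$ be a real zero of $B_l$, and let $\Psi=\Psi[S_l]$. Differentiating (5.3) along $\lambda=\lambda_l(\sigma)$ gives, at $\sigma_*$,

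$$\mathcal E(\sigma_*)\,\partial_\sigma\Psi+\mathcal M\Psi=(2B_l'\,\bar\eth S_l,\,0,\,0).$$

Pairing with any ideal mode $\tilde\Psi$ of frequency $\sigma_*$ removes the first term:

$$(\tilde\Psi,\mathcal M\Psi)=-2B_l'\int S_l\,\eth\tilde V_+ .\tag{5.5}$$

Take $\tilde\Psi=\Psi$, which is real and satisfies $\eth V_+=-A_lS_l$ by (5.4). Then

$$0<E[\Psi]=2A_lB_l'\int S_l^2 .$$

Thus $A_lB_l'>0$. ∎

### 5.3 Comparison with the quasinormal modes

**Theorem 2.** *Fix $|a|<1$ and $m\in\mathbb Z$.*

1. *Every root $\sigma_*$ of (1.2) is the frequency of an ideal mode $\Psi[S_l]$. Every ideal mode with $\sigma\ne0$ is either a multiple of one of these or has vanishing shear.*

2. *In first-order perturbation theory in the viscosity, the frequency of $\Psi[S_l]$ shifts by*

$$\delta\sigma=-3i\,\Gamma\,\frac{\eta}{sT},$$

   *with $\Gamma$ given by (4.5).*

With $\eta/s=1/4\pi$ [17] and $T\simeq3r_+/4\pi$, this shift is $-i\Gamma/r_+$. It agrees with (4.4) for every $a$, $l$ and $m$.

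*Proof of 1.* Existence was shown in section 5.2. The reflection

$$(V_+,V_-,\tau)(x)\mapsto(-V_-,-V_+,\tau)(-x)$$

preserves the equations and exchanges the two shear components.

Let $\tilde\Psi$ be an ideal mode with $\sigma\ne0$. Then $\sigma$ is real. Pairing $\tilde\Psi$ with (5.3) gives

$$B_l(\sigma)\int S_l\,\eth\tilde V_+=0\qquad\text{for all }l .$$

Because $\sigma\neq0$, the equation $B=0$ determines $\lambda$. So at most one $B_l(\sigma)$ vanishes.

If none vanishes, completeness of the $S_l$ gives $\eth\tilde V_+=0$. The same argument for the reflected mode gives $\bar\eth\tilde V_-=0$, so the shear vanishes.

If $B_l(\sigma)=0$, then $\eth\tilde V_+$ is a multiple of $S_l$. Since $A_l\neq0$, we can subtract a multiple of $\Psi[S_l]$ and assume $\eth\tilde V_+=0$. It remains to show that $\tilde\Psi=0$.

On an interval where $\Omega^2\ne\sigma^2$, the ideal equations express $V_\pm$ through $\tau$. They reduce to a second-order equation for $\tau$, with nonzero leading coefficient $2\sigma D/(\sigma^2-\Omega^2)$. The local solutions therefore form a two-dimensional space. By (5.4), the map $S\mapsto\Psi[S]$ is injective on the two-dimensional space of local solutions of (2.2), so it is onto.

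Locally, then, $\tilde\Psi=\Psi[\tilde S]$ with $A_l\tilde S=-\eth\tilde V_+=0$. Such intervals are dense, so $\tilde\Psi=0$. ∎

*Proof of 2.* Let $\Psi=\Psi[S_l]$. The first-order solvability condition for (5.1) is

$$\delta\sigma\,(\tilde\Psi,\mathcal M\Psi)=-\frac{i\eta}{sT}\int\big(\eth\tilde V_+\,\eth V_++\bar\eth\tilde V_-\,\bar\eth V_-\big),\tag{5.6}$$

for every ideal mode $\tilde\Psi$ of frequency $\sigma_*$. By (5.4) and (5.5),

$$2\int\eth\tilde V_+\,\eth V_+=3\Gamma\,(\tilde\Psi,\mathcal M\Psi).$$

It is therefore enough to show that the two terms in the integral in (5.6) are equal.

If $\sigma_*\ne0$, the space of ideal modes is one-dimensional by the proof of part 1. So $\Psi$ has definite parity under the reflection, and the two terms are equal.

If $\sigma_*=0$, then (1.2) gives $am=0$. For $m=0$ we have $N=0$, and the continuity equation reads $\big(\sqrt D(\tilde V_++\tilde V_-)\big)'=0$. Regularity gives $\tilde V_-=-\tilde V_+$, hence $\bar\eth\tilde V_-=-\eth\tilde V_+$. The same holds for $\Psi$, so the terms are again equal. The remaining case, $a=0$ and $m\neq0$, follows from $m=0$ by spherical symmetry. ∎

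The shear-free modes in part 1 have a simple meaning. Vanishing shear, together with the ideal equations, is the conformal Killing equation for $\delta u-\tau u$. These modes correspond to the ten conformal Killing vectors of $S^2\times\mathbf R$, and have $|m|\le1$ and $\omega\in\{0,\pm1\}$. They move the fluid within the family of equilibrium states. In the bulk they correspond to changes of $M$ and $a$ and to AdS isometries, which the Teukolsky fields do not detect.

## 6 Conclusions

The low-lying modes found numerically in [2] extend to every rotation $|a|<1$. We proved that their frequencies are convergent series in $1/r_+$ and gave the first three terms. Together with the Rossby modes, they exhaust the bounded quasinormal spectrum of a large Kerr-AdS₄ black hole at fixed $m$. The first two terms agree exactly with linearized hydrodynamics. The agreement follows from (5.3) and (5.4), in which the coefficients of the Robin condition reappear as the dispersion relation and the shear of the fluid.

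Our estimates are not uniform in $m$ or as $|a|\to1$, and we have not determined the exact radii of convergence. We compared with hydrodynamics to first order in the viscosity only. The coefficient $\sigma_2$ in (4.5) is a prediction that second-order hydrodynamics on the rotating sphere should reproduce.

## Appendix: Derivation of the fluid identities

The definitions in section 2 give

$$N'=\sigma\Omega,\qquad 4aN=4\kappa+\sigma\Omega^2,\qquad 2aD'=\Omega^3-2b\Omega,$$

$$D''=3\Omega^2-2b,\qquad w^2=4a^2-b\Omega^2+\tfrac14\Omega^4 .$$

Let $f$ have weight $n$. Whenever an operator acts on $wf$ below, $wf$ has weight $n-1$. Direct differentiation gives

$$\begin{aligned}
(\eth\bar\eth-\bar\eth\eth)f&=\big[2\sigma\Omega+n(3\Omega^2-2b)\big]f,\\
\eth(\Omega f)&=\Omega\,\eth f+wf,\qquad \bar\eth(\Omega f)=\Omega\,\bar\eth f+wf,\\
\bar\eth(wf)&=w\,\bar\eth f,\\
\eth(wf)&=w\,\bar\eth f-\big[4\kappa+\sigma\Omega^2+(n-1)(\Omega^3-2b\Omega)\big]f .
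\end{aligned}$$

The function $S_j$ has weight $2-j$. Start from (2.2) and apply $\bar\eth$ twice, using the commutator each time:

$$\begin{aligned}
\eth S_1&=-US,\\
\eth S_2&=\big(\tfrac32\Omega^2-\sigma\Omega-\nu\big)S_1-3(\sigma+\Omega)wS,\\
\eth S_3&=\big(\tfrac32\Omega^2+\sigma\Omega-\nu\big)S_2-4\sigma wS_1-3w^2S .
\end{aligned}$$

*First component of (5.3).* From (5.2),

$$\eth\tau=(\sigma-\Omega)\,\eth S_2-(4\kappa+\sigma\Omega^2)S_1 .$$

The terms in $wS$ cancel in $(\sigma+\Omega)V_+-\eth\tau$. The coefficient of $S_1$ is

$$-(\sigma+\Omega)Z-(\sigma-\Omega)\big(\tfrac32\Omega^2-\sigma\Omega-\nu\big)+4\kappa+\sigma\Omega^2=2\sigma\nu-4\sigma^3+4\kappa=2B .$$

*Second component.* We have

$$\bar\eth\tau=(\sigma-\Omega)S_3-wS_2+wS_2=(\sigma-\Omega)V_- .$$

*Third component.* Since $dZ/d\Omega=3(\Omega-\sigma)$, we have $\bar\eth V_+=-ZS_2+3w^2S$. Adding $\eth V_-=\eth S_3$ gives

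$$\bar\eth V_++\eth V_-=-4\sigma\big[(\sigma-\Omega)S_2+wS_1\big]=-4\sigma\tau .$$

*Equation (5.4).* The terms in $wS_1$ cancel in $\eth V_+$, leaving

$$\eth V_+=\Big[ZU+3w^2+3(\sigma-\Omega)\big(4\kappa+\sigma\Omega^2+\Omega^3-2b\Omega\big)\Big]S .$$

In the bracket, the coefficients of $\Omega^4$, $\Omega^3$ and $\Omega^2$ vanish. The coefficient of $\Omega$ is

$$12\sigma^3-6\sigma\nu-12\kappa=-6B .$$

The constant term is

$$\lambda(4\sigma^2-\nu)+12\sigma\kappa+12a^2=-(A+4\sigma B).$$

This proves (5.4).
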